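\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Precise deviations of the characteristic polynomial]{Precise deviations of the characteristic polynomial of the circular $\beta$ ensemble on the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_N=\log|P_N(1)|$, where $P_N$ is the characteristic polynomial of the circular $\beta$ ensemble. M\'eliot and Nikeghbali found an equivalent of $\PP[X_N\geq x]$ for $x=o(N)$, and bounds for $x$ of order $N$. We give one explicit equivalent which holds uniformly on the whole range $0<x<N\log 2$, with relative error $O(1/N)$ when $x$ is of order $N$. It comes from a saddle point expansion to all orders, whose error constants depend on none of $N$, $\beta$ and $x$. We also obtain a uniform equivalent of the whole lower tail, and an equivalent of the upper tail of $\max_{|z|=1}\log|P_N(z)|$ at every level $x\gg\log N$.
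\end{abstract}

\maketitle

\section{Characteristic polynomials of the circular $\beta$ ensembles}

This article determines the tails of the characteristic polynomial of a random unitary matrix up to a factor $1+o(1)$. Subsections \ref{ss:model} and \ref{ss:max} review what is known at one point and for the maximum. Subsection \ref{ss:method} explains the method, and Subsection \ref{ss:main} contains the statements.

\medskip
\noindent\textbf{Notation.} We set $b=\beta/2$. We write $f\lesssim g$ for $f=O(g)$, $f\asymp g$ if $f\lesssim g\lesssim f$, and $f\ll g$ for $f=o(g)$. Except in Theorem \ref{A}, its proof and Subsection \ref{ss:gamma}, $\beta$ is fixed, $N$ is large, and implied constants may depend on $\beta$. The standard Gaussian tail is $\bar\Phi$, and
\[
\M(w)=e^{w^2/2}\,\bar\Phi(w)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-wy-y^2/2}\,dy .
\]
For $w\ge0$ we have $\M(w)\asymp|\M'(w)/\M(w)|\asymp(1+w)^{-1}$. Our formulas involve the following functions on $(0,\infty)$:
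\begin{align*}
\theta(u)&=(1+2u)\log(1+2u)-(1+u)\log(1+u)-u\log(4u),\\
I(u)&=u^2\theta'(u)+\tfrac12\log\tfrac{(1+u)^2}{1+2u},\\
J(u)&=u\log2+(1+u)\log(1+u)-\tfrac12(1+2u)\log(1+2u),\\
r(y)&=\frac1{(e^y-1)(1-e^{-by})}-\frac1{by^2}-\frac{b-1}{2by},\qquad
F_\beta(h)=\exp\int_0^\infty(1-e^{-hy/2})^2\,r(y)\,\frac{dy}y .
\end{align*}
We have $\theta'(u)=\log(1+\frac1{4u(1+u)})$, and $\theta$ is an increasing bijection onto $(0,\log2)$. We also need the constants
\[
\gamma=r(0+)=\frac{b^2-3b+1}{12b},\qquad a_\beta=\int_0^\infty\big(r(y)-\gamma e^{-y}\big)\frac{dy}y .
\]

\subsection{The model and the known estimates}\label{ss:model}
The circular $\beta$ ensemble of size $N$ is the law on $[0,2\pi)^N$ with density
\[
\frac1{Z_N}\prod_{i<j}|e^{i\omega_i}-e^{i\omega_j}|^\beta,\qquad Z_N=(2\pi)^N\frac{\Gamma(1+bN)}{\Gamma(1+b)^N}.
\]
For $\beta=2$ it describes the spectrum of a Haar unitary matrix. Put $P_N(z)=\prod_j(z-e^{i\omega_j})$ and $X_N=\log|P_N(1)|\le N\log2$. For $\Re z>-1$,
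\begin{equation}\label{laplace}
e^{\Lambda(z)}=e^{\Lambda_N(z)}:=\EE[e^{zX_N}]=\prod_{k=0}^{N-1}\frac{\Gamma(1+bk)\,\Gamma(1+bk+z)}{\Gamma(1+bk+z/2)^2};
\end{equation}
see \cite{KS00} and \cite[Proposition 4.2]{BNR09}.

For $\beta=2$, Keating and Snaith \cite{KS00} proved the central limit theorem for $X_N$, and Hughes, Keating and O'Connell \cite{HKO01} found the asymptotics of the logarithms of both tails. Equivalents of the probabilities for $x\lesssim\log N$ come from mod-Gaussian convergence \cite{FMN16,DHR19}; see also \cite{BO25}. The recent Fisher--Hartwig asymptotics of \cite{CMNN26} concern bounded exponents, which correspond to the same scale.

The closest work is that of M\'eliot and Nikeghbali \cite{MN22}. Their Theorem A gives an equivalent of $\PP[X_N\ge x]$ for $\log N\lesssim x\ll N$. For $x=\alpha N$, their Theorem B gives an upper bound with an unspecified constant, and a lower bound of the same order only when $\alpha$ is small. When $\beta\neq2$, it makes the exponent explicit only up to $O(N)$.

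\subsection{The maximum on the circle}\label{ss:max}
Let $M_N=\max_{|z|=1}\log|P_N(z)|$. Its typical value is $\sqrt{2/\beta}\,(\log N-\frac34\log\log N)+O(1)$, see \cite{CMN18,PZ25}. Its far tail is the random matrix input of the conjecture of Farmer, Gonek and Hughes on the largest values of the Riemann $\zeta$-function. They proved in \cite{FGH07} that for $\beta=2$ and $0<\lambda<1$,
\[
\log\PP[M_N\ge N^\lambda]\sim-\frac{N^{2\lambda}}{(1-\lambda)\log N}.
\]
We know of no earlier equivalent of the probability itself at such levels.

\subsection{The method}\label{ss:method}
The argument of \cite{MN22} combines an exponential tilting with a Berry--Esseen bound. For $x$ of order $N$, that bound is as large as the main term. We invert the Laplace transform instead, which requires a good bound on whole vertical lines. The variable $N\log2-X_N$ is infinitely divisible, as the beta decomposition of \cite{BHNY08} shows for $\beta=2$. The key fact is that its L\'evy density has a monotonicity property. As a result, the cumulants and the characteristic function of each tilted law are dominated by those of one Gamma law. Saddle point inversion goes back to Daniels \cite{Dan54}, and Jain and Pruitt \cite{JP87} proved related estimates for a fixed subordinator.

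For the maximum we use the Rice method \cite{AW09}. We combine it with log-concavity, and with loop equations fed into Stein's method, an idea used for linear statistics in \cite{LLW19}.

\subsection{Main results and outline of the paper}\label{ss:main}
For $0\le x<N\log2$, let $h\ge0$ be the solution of $\Lambda'(h)=x$, and set
\[
\Lambda^*(x)=hx-\Lambda(h),\qquad\sigma^2=\Lambda''(h),\qquad w=h\sigma,\qquad W=(h+\tfrac12)\sigma .
\]

\begin{main}[Uniform saddle point expansion]\label{A}
Let $N\ge1$, $\beta>0$ and $0\le x<N\log2$.
\begin{enumerate}
\item We have $W^2\ge\frac1{4\beta}\log(1+bN)$ and, with an absolute implied constant,
\[
\PP[X_N\ge x]=e^{-\Lambda^*(x)}\,\M(w)\Big(1+O\Big(\frac1{W(1+w)}\Big)\Big).
\]
\item For $x>0$ and $n\ge1$, with an implied constant depending only on $n$,
\[
\PP[X_N\ge x]=\frac{e^{-\Lambda^*(x)}}{w\sqrt{2\pi}}\Big(1+\sum_{j=1}^{n-1}\frac{c_j}{w^{2j}}+O\Big(\frac1{w^{2n}}\Big)\Big).
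\]
The $c_j$ are universal polynomials in the numbers $\mu_k=h^{k-2}\Lambda^{(k)}(h)/\sigma^2$, which satisfy $|\mu_k|\le(k-1)!$. The first one is $c_1=-1-\frac{\mu_3}2+\frac{\mu_4}8-\frac{5\mu_3^2}{24}$.
\end{enumerate}
\end{main}

The first item is therefore an equivalent, uniformly in $x$, even when $\beta$ varies with $N$, provided that $\beta\ll\log N$. Its error term is attained as $x\to N\log 2$ (see Subsection \ref{ss:pfA}). For fixed $\beta$, everything can be made explicit.

\begin{main}[The whole upper tail]\label{B}
Uniformly for $0<x<N\log2$, with $u=\theta^{-1}(x/N)$,
\begin{align*}
\PP[X_N\ge x]&=F_\beta(\beta Nu)\;\M\big(Nu\sqrt{\beta\theta'(u)}\big)\Big(\frac{1+2u}{(1+u)^2}\Big)^{\gamma}\\
&\quad\times\exp\Big(-bN^2I(u)+(b-1)NJ(u)-\frac{(b-1)^2J'(u)^2}{2\beta\,\theta'(u)}\Big)\Big(1+O\Big(\frac1{x+\sqrt{\log N}}\Big)\Big).
\end{align*}
In particular, for every $\alpha_0>0$, uniformly for $\alpha\in[\alpha_0,\log2)$ and with $u=\theta^{-1}(\alpha)$,
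\begin{gather*}
\PP[X_N\ge\alpha N]=C_\beta(\alpha)\,N^{\gamma-1}\,e^{-bN^2I(u)+(b-1)NJ(u)}\big(1+O_{\alpha_0}(1/N)\big),\\
C_\beta(\alpha)=\frac{e^{a_\beta}}{u\sqrt{2\pi\beta\theta'(u)}}\Big(\frac{\beta u(1+2u)}{4(1+u)^2}\Big)^{\gamma}\exp\Big(-\frac{(b-1)^2J'(u)^2}{2\beta\,\theta'(u)}\Big).
\end{gather*}
\end{main}

The functions $\theta$ and $I$ and the exponent $\gamma$ already occur in \cite{MN22}. For $\beta=2$ we have $a_2=\zeta'(-1)$, and the last formula reads
\[
\PP[X_N\ge\alpha N]\sim\frac{e^{\zeta'(-1)}}{2u\sqrt{\pi\theta'(u)}}\Big(\frac{2(1+u)^2}{u(1+2u)}\Big)^{1/12}N^{-13/12}\,e^{-N^2I(u)} .
\]

For the lower tail, let $\gamma_E$ be Euler's constant, and define
\[
\Upsilon_\beta(z)=e^{\gamma_Ez^2/(2\beta)}\frac{\Gamma(2+z)}{\Gamma(1+z/2)^2}\prod_{k\ge1}\frac{\Gamma(1+bk)\,\Gamma(1+bk+z)}{\Gamma(1+bk+z/2)^2}\,e^{-z^2/(2\beta k)} .
\]

\begin{main}[The whole lower tail]\label{C}
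Let $s=\frac1\beta\log N$. Uniformly for $x\ge0$, with $\tau=\min(1,x/s)$,
\[
\PP[X_N\le-x]=\Upsilon_\beta(-\tau)\Big(\bar\Phi\Big(\frac x{\sqrt s}\Big)+e^{s/2-x}\,\bar\Phi\Big(\frac{s-x}{\sqrt s}\Big)\Big)\Big(1+O\Big(\frac1{\sqrt{\log N}}\Big)\Big).
\]
\end{main}

This describes the passage from Gaussian to exponential decay at $x=s$, which was seen on the logarithmic scale in \cite{HKO01}. Mod-Gaussian convergence only applies when $x/s\le1-\varepsilon$.

\begin{main}[Deviations of the maximum]\label{D}
Let $x=x_N$ satisfy $\log N\ll x<N\log2$, and let $u=\theta^{-1}(x/N)$. Then
\[
\PP[M_N\ge x]=\frac N2\sqrt{\pi\beta(1+2u)}\;\PP[X_N\ge x]\,(1+o(1)).
\]
In particular, the ratio of the two tails is equivalent to $\frac12\sqrt{\pi\beta}\,N$ when $\log N\ll x\ll N$.
\end{main}

Theorems \ref{B} and \ref{C} cover every value of $X_N$. For $M_N$, we do not treat the levels $x\asymp\log N$.

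\medskip
\noindent\textbf{Outline of the paper.} Section \ref{s:laplace} gathers the estimates on $\Lambda$. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{s:one}, and Theorem \ref{D} in Section \ref{s:max}.

\section{Estimation of the Laplace transform}\label{s:laplace}

\subsection{Comparison with a Gamma law}\label{ss:gamma}

\begin{lemma}\label{levy}
For $\Re z>-1$ we have
\begin{equation}\label{rep}
\Lambda''(z)=\int_0^\infty y\,e^{-(z+1/2)y}K(y)\,dy,
\end{equation}
where
\[
K(y)=\sum_{k=0}^{N-1}e^{-bky}\Big(\frac1{2\cosh(y/2)}+e^{-y/2}\,\frac{1-e^{-bky}}{\sinh y}\Big).
\]
Each term of this sum is positive, bounded and nonincreasing in $y$.
\end{lemma}

\begin{proof}
We use $(\log\Gamma)''(z)=\int_0^\infty ye^{-zy}(1-e^{-y})^{-1}dy$. With $a=bk$, the $k$-th factor of \eqref{laplace} contributes to $\Lambda''(z)$ the integral of $ye^{-zy}$ against
\[
\frac{e^{-ay}}{e^y-1}-\frac{2e^{-2ay}}{e^{2y}-1}=e^{-ay}\Big(\frac1{e^y+1}+e^{-y}\,\frac{1-e^{-ay}}{\sinh y}\Big).
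\]
This gives \eqref{rep}. The monotonicity holds because $(1-e^{-ay})/y$ and $y/\sinh y$ are nonincreasing.
\end{proof}

\begin{proposition}\label{gamma}
Let $\Lambda$ be real on the real axis and satisfy \eqref{rep} for some positive, bounded, nonincreasing function $K$. For $h\ge0$, put $H=h+\frac12$, $\sigma^2=\Lambda''(h)$ and $W=H\sigma$. Then $W$ is nondecreasing in $h$, and
\begin{align}
|\Lambda^{(j)}(h)|&\le(j-1)!\,\sigma^2H^{2-j}\qquad(j\ge2),\label{cum}\\
|e^{\Lambda(h+i\xi)-\Lambda(h)}|&\le(1+\xi^2/H^2)^{-W^2/2}\qquad(\xi\in\mathbb R).\label{char}
\end{align}
\end{proposition}

\begin{proof}
Let $Y$ have density $ye^{-y}$ on $(0,\infty)$. Then $H^j|\Lambda^{(j)}(h)|=\EE[Y^{j-2}K(Y/H)]$. The case $j=2$ gives $W^2=\EE[K(Y/H)]$, which is nondecreasing in $H$. Since $Y^{j-2}$ and $K(Y/H)$ are negatively correlated and $\EE[Y^{j-2}]=(j-1)!$, we get \eqref{cum}.

Integrating \eqref{rep} twice gives
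\begin{equation}\label{cos}
\Lambda(h)-\Re\Lambda(h+i\xi)=\int_0^\infty(1-\cos\xi y)\,e^{-Hy}K(y)\,\frac{dy}y .
\end{equation}
The derivative of this quantity in $v=\xi/H$ is $\int_0^\infty\sin(vy)e^{-y}K(y/H)\,dy$. For $v\ge0$ and $a>0$,
\[
\int_0^a\sin(vy)e^{-y}dy=\frac{v-e^{-a}(v\cos va+\sin va)}{1+v^2}\ge\frac{v\,(1-e^{-a}(1+a))}{1+v^2}=\frac v{1+v^2}\int_0^aye^{-y}dy .
\]
The function $K(\cdot/H)$ is a positive mixture of indicators of intervals $(0,a)$, $0<a\le\infty$. So the derivative is at least $W^2v/(1+v^2)$, and \eqref{char} follows by integration.
\end{proof}

Let $\varphi(t)=\exp\big(\Lambda(h+it/\sigma)-\Lambda(h)-it\Lambda'(h)/\sigma\big)$. Since $(1+t^2/k)^k$ increases with $k$, \eqref{char} implies
\begin{equation}\label{decay}
|\varphi(t)|\le(1+t^2/k)^{-k/2}\qquad\text{whenever }0<k\le W^2 .
\end{equation}

\subsection{Uniform expansion, mean and variance}
Let
\[
A(u)=\tfrac12(1+2u)^2\log(1+2u)-(1+u)^2\log(1+u)-u^2\log(4u).
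\]
One checks directly that $A'=2\theta$ and $2u\theta(u)-A(u)=I(u)$.

\begin{lemma}\label{expansion}
For $h=\beta Nu>0$, we have $\Lambda(h)=bN^2A(u)+(b-1)NJ(u)+R(h)$, where, uniformly in $u$,
\begin{gather*}
R(h)=\log F_\beta(h)+\gamma\log\frac{1+2u}{(1+u)^2}+O\Big(\frac1N\Big),\\
|R'(h)|\lesssim\frac1{(1+h)(1+u)},\qquad|R''(h)|\lesssim\frac1{h^2(1+u)} .
\end{gather*}
Moreover $F_\beta(h)=e^{a_\beta}(h/4)^\gamma(1+O(1/h))$ as $h\to\infty$, and $a_2=\zeta'(-1)$.
\end{lemma}

\begin{proof}
Put $m=bN$. Malmst\'en's formula for $\log\Gamma$ turns \eqref{laplace} into
\[
\Lambda(h)=\int_0^\infty(1-e^{-hy/2})^2(1-e^{-my})\Big(\frac1{by^2}+\frac{b-1}{2by}+r(y)\Big)\frac{dy}y .
\]
Recall Frullani's formula: $\int_0^\infty\sum_ia_ie^{-s_iy}\,y^{-k-1}dy=\frac{(-1)^{k+1}}{k!}\sum_ia_is_i^k\log s_i$ when the integral converges. It gives
\[
\int_0^\infty(1-e^{-uy})^2(1-e^{-y})\frac{dy}{y^3}=A(u),\qquad\int_0^\infty(1-e^{-uy})^2(1-e^{-y})\frac{dy}{y^2}=2J(u).
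\]
After the change of variable $y\mapsto y/m$, we obtain the decomposition with
\[
R(h)=\int_0^\infty(1-e^{-hy/2})^2(1-e^{-my})\,r(y)\,\frac{dy}y .
\]
On $(0,\infty)$ we have $r(y)=\gamma+O(y)$ and $|r(y)|\lesssim\min(1,1/y)$. Hence
\[
\log F_\beta(h)-R(h)=\gamma\int_0^\infty(1-e^{-uy})^2e^{-y}\frac{dy}y+O\Big(\frac1m\Big)=\gamma\log\frac{(1+u)^2}{1+2u}+O\Big(\frac1N\Big).
\]
For $j=1,2$, differentiation under the integral gives
\[
|R^{(j)}(h)|\lesssim\int_0^\infty y^{j-1}e^{-hy/2}\min(1,my)\,dy\lesssim\frac1{h^j(1+u)} .
\]
For $h\le1$ we use instead $|R'(h)|\lesssim\int_0^\infty(e^{-hy/2}-e^{-hy})\,dy/y=\log2$.

Next, $(r(y)-\gamma e^{-y})/y$ is bounded and integrable, so $\log F_\beta(h)=\gamma\log\frac{(1+h/2)^2}{1+h}+a_\beta+O(1/h)$. Finally, for $\beta=2$ and $0<s<2$,
\[
\int_0^\infty y^{s-1}(r(y)-\gamma e^{-y})\,dy=\Gamma(s)\big(\zeta(s-1)+\tfrac1{12}\big),
\]
which tends to $\zeta'(-1)$ as $s\to0$.
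\end{proof}

\begin{corollary}\label{meanvar}
Let $u>0$, $h_0=\beta Nu$, $x=N\theta(u)$ and $L=\theta'(u)$. Then
\[
x\asymp h_0(1+u)L,\qquad\Lambda'(h_0)-x=\frac{b-1}\beta J'(u)+O\Big(\frac1{(1+h_0)(1+u)}\Big)=O\Big(\frac1{1+u}\Big).
\]
If $h_0\ge1$, then $x\gtrsim\log N$ and $\Lambda''(h_0)=\frac L\beta(1+O(1/x))$.
\end{corollary}

\begin{proof}
The ratio $\theta(u)/(u(1+u)\theta'(u))$ has positive limits at $0$ and at $\infty$, which gives the first estimate. The second follows from Lemma \ref{expansion} and $J'(u)=\log\frac{2+2u}{1+2u}\asymp\frac1{1+u}$. If $h_0\ge1$, then $x\ge N\theta(\frac1{\beta N})\gtrsim\log N$. Since $J''(u)=-\frac1{(1+u)(1+2u)}$,
\[
\Big|\Lambda''(h_0)-\frac L\beta\Big|\lesssim\frac1{N(1+u)^2}+\frac1{h_0^2(1+u)}\lesssim\frac1{h_0(1+u)}\asymp\frac Lx .\qedhere
\]
\end{proof}

\section{Proof of the precise deviation estimates at one point}\label{s:one}

\subsection{The saddle point expansion}\label{ss:pfA}
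We prove Theorem \ref{A}. By Proposition \ref{gamma},
\[
4W^2\ge\Lambda''(0)=\frac12\sum_{k<N}(\log\Gamma)''(1+bk)\ge\frac12\sum_{k<N}\frac1{1+bk}\ge\frac1\beta\log(1+bN).
\]
By continuity we may assume $x>0$. Since $e^{\Lambda^*(x)}\PP[X_N\ge x]\le1$ and $w\le W$, the first item is trivial for bounded $W$ and the second is trivial for bounded $w$. Laplace inversion on the line $\Re z=h$ gives
\begin{equation}\label{inv}
e^{\Lambda^*(x)}\,\PP[X_N\ge x]=\frac1{2\pi}\int_{\mathbb R}\frac{\varphi(t)}{w+it}\,dt,\qquad\M(w)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-t^2/2}}{w+it}\,dt .
\end{equation}

\emph{First item.} Let $\rho=\Lambda'''(h)/\sigma^3$, so that $|\rho|\le2/W$. By \eqref{cum}, for $W$ large and $|t|\le W^{1/4}$,
\[
\varphi(t)=e^{-t^2/2}\Big(1+\frac{\rho\,(it)^3}6+O\Big(\frac{t^4+t^6}{W^2}\Big)\Big).
\]
We have $|t|/|w+it|\lesssim(1+|t|)/(1+w)$. So the remainder contributes $O(W^{-2}(1+w)^{-1})$ to \eqref{inv}. By \eqref{decay} with $k=9$, the range $|t|>W^{1/4}$ contributes no more, in either integral. By symmetry, the cubic term contributes at most
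\[
|\rho|\int_{\mathbb R}\frac{t^4e^{-t^2/2}}{w^2+t^2}\,dt\lesssim\frac1{W(1+w)^2}.
\]
We conclude by dividing by $\M(w)\asymp(1+w)^{-1}$ and using $1+w\le2W$.

\emph{Second item.} The bound on $\mu_k$ follows from \eqref{cum}. For $|t|<w$ we have $\frac{w\varphi(t)}{w+it}=e^{-t^2/2}g(1/w,t)$, where
\[
g(\varepsilon,t)=\frac1{1+i\varepsilon t}\exp\Big(\sum_{k\ge3}\frac{\mu_k}{k!}\,\varepsilon^{k-2}(it)^k\Big).
\]
This function of $\varepsilon$ is holomorphic and bounded by an absolute constant on the disc $|\varepsilon|\le\frac12(1+|t|)^{-3}$. By Cauchy's estimates, for $w$ large and $|t|\le w^{1/4}$,
\[
g(1/w,t)=\sum_{j<2n}p_j(it)\,w^{-j}+O_n\big(w^{-2n}(1+|t|)^{6n}\big).
\]
Here $p_j$ is a polynomial with the parity of $j$, whose coefficients are polynomials in the $\mu_k$. The range $|t|>w^{1/4}$ contributes $O_n(w^{-2n})$, by \eqref{decay} with $k=8n+1$. The odd terms integrate to zero, and we get the expansion with $c_j=(2\pi)^{-1/2}\int p_{2j}(it)e^{-t^2/2}dt$. The value of $c_1$ comes from $p_2(z)=z^2+(\frac{\mu_4}{24}-\frac{\mu_3}6)z^4+\frac{\mu_3^2}{72}z^6$. \qed

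\medskip
Let us check that the error term of the first item is attained. Fix $N$ and let $x\to N\log2$. Then $h^j\Lambda^{(j)}(h)\to(-1)^j(j-1)!\,D$ for $j\geq2$, where $D=K(0+)=\frac N2+\frac{bN(N-1)}2$. So $w^2$ and $W^2$ tend to $D$, and $c_1\to-\frac1{12}$. As $w\sqrt{2\pi}\,\M(w)=1-w^{-2}+O(w^{-4})$, the relative error becomes $\frac{11}{12D}+O(D^{-2})$.

\subsection{The explicit upper tail}
We prove Theorem \ref{B}, with the notation of Corollary \ref{meanvar}. Put $\Delta=\Lambda'(h_0)-x$ and $w_0=h_0\sqrt{L/\beta}=Nu\sqrt{\beta L}$. Taylor's formula for $\Lambda^*$ at the point $\Lambda'(h_0)$ gives
\begin{equation}\label{leg}
\Lambda^*(x)=h_0x-\Lambda(h_0)+\frac{\Delta^2}{2\Lambda''(h_1)}=bN^2I(u)-(b-1)NJ(u)-R(h_0)+\frac{\Delta^2}{2\Lambda''(h_1)}
\end{equation}
for some $h_1$ between $h_0$ and $h$.

\emph{Case $h_0\ge1$.} By \eqref{cum} with $j=3$, we have $\Lambda''(h_0(1+\eta))=\Lambda''(h_0)(1+O(\eta))$ for $|\eta|\le\frac12$. By Corollary \ref{meanvar}, $|\Delta|/(h_0\Lambda''(h_0))\lesssim1/x$. Therefore
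\begin{equation}\label{saddle}
h=h_0(1+O(1/x)),
\end{equation}
and $\Lambda''=\frac L\beta(1+O(1/x))$ between $h_0$ and $h$. Since $(1+u)^2L\gtrsim1$, we have $\Delta^2/L\lesssim1$, and
\[
\frac{\Delta^2}{2\Lambda''(h_1)}=\frac{(b-1)^2J'(u)^2}{2\beta L}+O\Big(\frac1x+\frac1{h_0(1+u)^2L}\Big)=\frac{(b-1)^2J'(u)^2}{2\beta L}+O\Big(\frac1x\Big).
\]
Also $w=w_0(1+O(1/x))$, so $\M(w)=\M(w_0)(1+O(1/x))$. Finally $w^2\asymp xh_0/(1+u)\gtrsim x$, so the error in Theorem \ref{A}(1) is $O(1/x)$. Combining this with \eqref{leg} and Lemma \ref{expansion} gives the formula, because $\log N\lesssim x\le N$.

\emph{Case $h_0<1$.} Now $x\lesssim\log N$ and $\Delta=O(1)$. From $(\log\Gamma)''(y)=1/y+O(1/y^2)$ we get $\Lambda''=\frac1\beta\log N+O(1)$ on $[0,2]$. Hence $|h-h_0|\lesssim1/\log N$. Both $\Delta^2/\Lambda''(h_1)$ and $J'(u)^2/L$ are $O(1/\log N)$. Since $L=\log N+O(1+|\log h_0|)$ and $h_0|\log h_0|\le1$, we have $|w-w_0|\lesssim1/\sqrt{\log N}$. So replacing $\M(w)$ by $\M(w_0)$ costs a relative error $O(\frac1{\sqrt{\log N}(1+w)})$, which is also the error in Theorem \ref{A}(1). As $x=\Lambda'(h)\asymp h\log N$, we have $\sqrt{\log N}(1+w)\asymp\sqrt{\log N}+x$, and the formula follows again.

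If $x\ge\alpha_0N$, then $h_0\gtrsim N$ and $w_0\gtrsim N$, with constants depending on $\alpha_0$. The second formula follows from the expansions of $F_\beta$ and $\M$ at infinity. \qed

\subsection{The lower tail}
We prove Theorem \ref{C}. Let $\Upsilon_N(z)=(1+z)e^{\Lambda(z)-sz^2/2}$. The logarithm of the $k$-th factor of \eqref{laplace} is $\frac{z^2}{2\beta k}+O(k^{-2})$. So $\Upsilon_N=\Upsilon_\beta(1+O(1/N))$, locally uniformly on the half-plane $\Re z>-1-\min(b,1)$. Both functions are holomorphic there, and $\Upsilon_\beta>0$ on $[-1,0]$.

Let $\mathcal G$ and $\mathcal E$ be independent standard Gaussian and exponential variables, and set
\[
\Pi=\PP[\sqrt s\,\mathcal G-\mathcal E\le-x]=\bar\Phi\Big(\frac x{\sqrt s}\Big)+e^{s/2-x}\,\bar\Phi\Big(\frac{s-x}{\sqrt s}\Big).
\]
Put $\eta=\min(\tau,1-\tau)$ and $E=e^{-\tau x+s\tau^2/2}$. If $x\le s$, then $\Pi=E\,(\M(\tau\sqrt s)+\M((1-\tau)\sqrt s))$. If $x\ge s$, then $\Pi\ge E/2$. In both cases $\Pi\gtrsim E/(1+\eta\sqrt s)$.

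The Laplace transform of $\sqrt s\,\mathcal G-\mathcal E$ is $e^{sz^2/2}/(1+z)$. Inversion on a line $-1<\Re z<0$ gives
\[
\PP[X_N\le-x]-\Upsilon_N(-\tau)\,\Pi=\frac1{2\pi i}\int e^{zx+sz^2/2}\;\frac{\Upsilon_N(z)-\Upsilon_N(-\tau)}{-z(1+z)}\,dz .
\]
We integrate on $z=-\tau+i\xi$. This is allowed also for $\tau\in\{0,1\}$, since the singularity at $-\tau$ is then removable. On this line $|e^{zx+sz^2/2}|=Ee^{-s\xi^2/2}$. The part $|\xi|\le1$ is at most a constant times
\[
E\int_{-1}^1e^{-s\xi^2/2}\frac{|\xi|}{\eta+|\xi|}\,d\xi\lesssim\frac E{\sqrt s\,(1+\eta\sqrt s)}\lesssim\frac\Pi{\sqrt s}.
\]

For $|\xi|\ge1$, the factor $k=0$ of \eqref{laplace} is bounded, by Stirling's formula. Let $\tilde\Lambda$ be the logarithm of the product of the other factors. It satisfies \eqref{rep} and \eqref{cos} for real parts larger than $-1-b$, with the term $k=0$ removed from $K$. The right-hand side of \eqref{cos} decreases with $h$. So \eqref{char}, applied to $\tilde\Lambda$ at $h=0$, gives
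\[
|e^{\tilde\Lambda(-\tau+i\xi)}|\le e^{\tilde\Lambda(-\tau)}(1+4\xi^2)^{-\tilde\Lambda''(0)/8}\lesssim e^{s\tau^2/2}(1+4\xi^2)^{-s/9}.
\]
The part $|\xi|\ge1$ is therefore $O(Ee^{-cs})$ for some $c>0$, which is $O(\Pi/\sqrt s)$. \qed

\section{Proof of the precise deviations of the maximum}\label{s:max}

Write $X(t)=\log|P_N(e^{it})|$ and $d(t)=|1-e^{it}|$, and let $|t|\in[0,\pi]$ denote the distance to $0$ on the circle. The eigenvalues cut the circle into $N$ arcs. On each arc, $X$ is strictly concave and tends to $-\infty$ at both ends. Let $T(y)$ be the expected number of arcs on which $X$ reaches the level $y$. Clearly $\PP[M_N\ge y]\le T(y)$. We first compute $T$, and then show that this bound is sharp.

Throughout this section $\log N\ll x<N\log2$. By \eqref{saddle}, $h\sim\beta Nu\to\infty$, and so $w\sim W\to\infty$. We set $p=e^{-\Lambda^*(x)}/w$, so that $\PP[X_N\ge x]\sim p/\sqrt{2\pi}$ by Theorem \ref{A}.

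\subsection{Derivatives of the field after tilting}
Let
\[
v_j=\cot\frac{\omega_j}2,\qquad S=\sum_jv_j=-2X'(0),\qquad Q=\sum_j(1+v_j^2)=\sum_j\frac4{d(\omega_j)^2}.
\]
We write $\EE^h$ for the expectation under the law tilted by $e^{hX(0)}$. Moments of $S$ under this law are studied in \cite{AGS21}. We need the following estimates, which are uniform in $N$.

\begin{lemma}\label{ward}
Let $q=q_N(h)=\frac{hN(h+bN)}{(h-1)(h+b)}$. For $h$ larger than a constant depending on $\beta$,
\[
\EE^h[Q]=q,\qquad\EE^h[S^2]=\frac qh,\qquad\EE^h[|S|]=\sqrt{\frac{2q}{\pi h}}\,\big(1+O(h^{-1/2})\big).
\]
\end{lemma}

\begin{proof}
The tilted density $\rho$ is proportional to $\prod_{i<j}|\sin\frac{\omega_i-\omega_j}2|^\beta\prod_j(\sin\frac{\omega_j}2)^h$. Let $\partial_j=\partial/\partial\omega_j$, and note that
\[
\partial_jv_j=-\tfrac12(1+v_j^2),\qquad(v_i-v_j)\cot\tfrac{\omega_i-\omega_j}2=-(1+v_iv_j).
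\]
For the test functions $f$ used below and $h$ large, the functions $\sum_j\partial_j(f\rho)$ and $\sum_j\partial_j(v_jf\rho)$ are integrable, with integral zero. This gives
\begin{align}
\EE^h\Big[hSf+2\sum_j\partial_jf\Big]&=0,\label{w1}\\
\EE^h\Big[\big((h-1+b)Q-bS^2-N(h+bN)\big)f+2\sum_jv_j\partial_jf\Big]&=0.\label{w2}
\end{align}
Taking $f=S$ in \eqref{w1} and $f=1$ in \eqref{w2} yields the first two formulas. Taking $f=SQ$ in \eqref{w1} yields
\[
h\,\EE^h[S^2Q]=\EE^h\Big[Q^2+2S\sum_jv_j(1+v_j^2)\Big]\le\EE^h[Q^2+2|S|Q^{3/2}]\le\EE^h[2Q^2+S^2Q],
\]
so $\EE^h[S^2Q]\le\frac2{h-1}\EE^h[Q^2]$. Now take $f=Q$ in \eqref{w2}, and use $\sum_jv_j^2(1+v_j^2)\le Q^2$. We find
\[
\Big(h-3+b-\frac{2b}{h-1}\Big)\EE^h[Q^2]\le N(h+bN)\,q .
\]
Hence $\EE^h[(Q/q-1)^2]\lesssim1/h$.

Let $V=S\sqrt{h/q}$. The Stein equation $g'(y)-yg(y)=|y|-\sqrt{2/\pi}$ has a bounded $C^1$ solution with $|g'|\le1$, see \cite[Lemma 2.4]{CGS11}. With $f=g(V)$, \eqref{w1} reads $\EE^h[Vg(V)]=\EE^h[g'(V)Q/q]$. Therefore
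\[
\big|\EE^h|V|-\sqrt{2/\pi}\big|\le\EE^h|1-Q/q|\lesssim h^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The mean number of high arcs}

\begin{proposition}\label{rice}
Uniformly for $y\in[x,x+h^{-2}]$, we have $T(y)\sim\sqrt{\pi qh/2}\;\PP[X_N\ge x]$.
\end{proposition}

\begin{proof}
We first show that $T$ is log-concave. By symmetry, $T(y)/N$ is the probability that the arc starting at a given eigenvalue reaches $y$. Rotate this eigenvalue to $\omega_1=0$ and order the others as $0<\omega_2<\dots<\omega_N<2\pi$. Since $\log\sin(\cdot/2)$ is concave on $(0,2\pi)$, the density is log-concave on this simplex. For the same reason, $X(t)$ is jointly concave in $(t,\omega)$ on the convex set where $0<t<\omega_2$. So $\max_{0<t<\omega_2}X(t)$ is concave in $\omega$, and the set of pairs $(y,\omega)$ for which it is at least $y$ is convex. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pre73}, whence the claim.

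An arc whose maximum exceeds $y$ crosses this level exactly twice. By a change of variable, rotation invariance and Lemma \ref{ward},
\begin{equation}\label{LT}
\int_{\mathbb R}e^{hy}T(y)\,dy=\frac12\,\EE\int_0^{2\pi}|X'(t)|e^{hX(t)}dt=\frac\pi2\,e^{\Lambda(h)}\,\EE^h|S|\sim\sqrt{\frac{\pi q}{2h}}\;e^{\Lambda(h)} .
\end{equation}
Consider the log-concave probability density proportional to $v\mapsto e^{h(x+\sigma v)}T(x+\sigma v)$. For fixed real $\lambda$, apply \eqref{LT} also at $h+\lambda/\sigma=h(1+\lambda/w)\sim h$. We see that the Laplace transform of this density at $\lambda$ is equivalent to
\[
\exp\big(\Lambda(h+\lambda/\sigma)-\Lambda(h)-\lambda x/\sigma\big),
\]
which tends to $e^{\lambda^2/2}$ by \eqref{cum}. If laws with log-concave densities converge weakly to a law with a continuous density, then the densities converge uniformly \cite[Proposition 2]{CS10}. Thus, for $y-x=o(\sigma)$,
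\[
T(y)\sim\sqrt{\frac{\pi q}{2h}}\;\frac{e^{\Lambda(h)-hy}}{\sigma\sqrt{2\pi}} .
\]
This proves the proposition, because $h^{-2}=\sigma/(hw)=o(\sigma)$.
\end{proof}

\subsection{Only one arc is high}
We compare ensembles of neighbouring sizes, and write $\EE_n$ for the expectation at size $n$. Let $n\in\{N-1,N,N+1\}$ and $|h'-h|\le\beta$. By Corollary \ref{meanvar}, $\Lambda_n''(h')\asymp\sigma^2$. So \eqref{decay} with $k=2$ gives $\int|e^{\Lambda_n(h'+i\xi)}|\,d\xi\lesssim e^{\Lambda_n(h')}/\sigma$. By Lemma \ref{ward} and analytic continuation,
\[
\EE_n[Qe^{zX(0)}]=z\,\EE_n[S^2e^{zX(0)}]=q_n(z)\,e^{\Lambda_n(z)}.
\]
On the line $\Re z=h'$ we have $|q_n(z)|\lesssim N(N+h)/h\asymp q$. Laplace inversion on this line therefore gives, for every real $y$,
\begin{equation}\label{upper}
\begin{gathered}
\EE_n[e^{\beta X(0)};\,X(0)\ge y]\lesssim\frac{e^{\Lambda_n(h')-(h'-\beta)y}}w,\\
\EE_n[Q+hS^2;\,X(0)\ge y]\lesssim q\,\frac{e^{\Lambda_n(h')-h'y}}w .
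\end{gathered}
\end{equation}

We also use the following identity, which is read off from the densities. If $f(t;\cdot)\ge0$ is a symmetric function of $n-1$ angles, then
\begin{equation}\label{add}
\EE_n\Big[\sum_jf\big(\omega_j;(\omega_i)_{i\ne j}\big)\Big]=\frac{nZ_{n-1}}{Z_n}\int_0^{2\pi}\EE_{n-1}\big[f(t;\omega)\,e^{\beta X(t)}\big]\,dt,\qquad\frac{nZ_{n-1}}{Z_n}\asymp n^{1-b}.
\end{equation}

With $m=bN$, define $d_*\in(0,2)$ and $t_*\in(0,\pi)$ by
\[
d_*=d(t_*)=\frac{2h}{m+h}\Big(1+\frac hm\Big)^{-m/h}.
\]
Then $t_*\asymp d_*\asymp h/(N+h)$. In particular $Nt_*\lesssim h$ and $q\asymp N/d_*$. In the two ratios below, the products \eqref{laplace} telescope, and Stirling's formula gives
\begin{align}
e^{\Lambda_N(h)-\Lambda_{N-1}(h+\beta)}&=\frac{\Gamma(1+m-b)\Gamma(1+h)\Gamma(1+h+b)}{\Gamma(1+m+h)\Gamma(1+h/2)^2}\asymp d_*^h\Big(\frac hm\Big)^b\sqrt{\frac m{m+h}},\label{r1}\\
e^{\Lambda_{N+1}(h-\beta)-\Lambda_N(h)}&=\frac{\Gamma(1+m)\Gamma(1+h-2b)\Gamma(1+h-b)}{\Gamma(1+m+h-b)\Gamma(1+h/2-b)^2}\asymp d_*^{h-b}\sqrt{\frac m{m+h}} .\label{r2}
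\end{align}
Put $\kappa=1.05$. The ratio $\sin(at)/\sin t$ is monotone in $t$ on the intervals needed below. Since $\sin(0.4\pi)<1/\kappa$ and $\sin(1.4\pi/3)>\kappa\sin(\pi/3)$, we get
\begin{equation}\label{kappa}
d(0.8\,t_*)\le d_*/\kappa,\qquad\text{and}\qquad d(1.4\,t_*)\ge\kappa d_*\ \text{ if }t_*\le2\pi/3 .
\end{equation}
The next lemma says that a high point has no eigenvalue much closer than $t_*$, and no other high point much farther than $t_*$.

\begin{lemma}\label{nearfar}
Let $\mathcal A$ be the event that $X(0)\ge x-2/h$ and $|\omega_j|\le0.8\,t_*$ for some $j$. Then
\[
\PP[\mathcal A]\lesssim p\,h^{3/2}\kappa^{-h},\qquad
\EE\Big[\int_{d(t)\ge\kappa d_*}e^{\beta(X(t)-x)}dt\,;\,X(0)\ge x\Big]\lesssim\frac pN\,h^{1+b}\kappa^{-h}.
\]
\end{lemma}

\begin{proof}
By \eqref{add} with $n=N$,
\[
\PP[\mathcal A]\lesssim N^{1-b}\int_{|t|\le0.8t_*}\EE_{N-1}\big[e^{\beta X(t)};\,X(0)\ge x-\tfrac2h-\log d(t)\big]\,dt .
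\]
As $X(t)$ and $X(0)$ have the same law, for every $y$ we have
\[
\EE_{N-1}[e^{\beta X(t)}-e^{\beta y};\,X(0)\ge y]\le\EE_{N-1}[(e^{\beta X(t)}-e^{\beta y})_+]=\EE_{N-1}[e^{\beta X(0)}-e^{\beta y};\,X(0)\ge y].
\]
So we may replace $X(t)$ by $X(0)$. Then \eqref{upper} with $h'=h+\beta$, together with \eqref{kappa} and \eqref{r1}, gives
\[
\PP[\mathcal A]\lesssim p\,N^{1-b}\,t_*\,(d_*/\kappa)^h\,e^{\Lambda_{N-1}(h+\beta)-\Lambda_N(h)}\lesssim p\,Nt_*\,h^{-b}\sqrt{1+h/N}\;\kappa^{-h}\lesssim p\,h^{3/2}\kappa^{-h}.
\]

By \eqref{add} with $n=N+1$, the second expectation is of order
\[
N^{b-1}e^{-\beta x}\;\EE_{N+1}\big[\#\{j:\ d(\omega_j)\ge\kappa d_*,\ X(0)\ge x+\log d(\omega_j)\}\big].
\]
Let $r_i=2^i\kappa d_*$ for $i\ge0$. At most $r_i^2Q$ indices $j$ satisfy $r_i\le d(\omega_j)<2r_i$, and those that are counted force $X(0)\ge x+\log r_i$. By \eqref{upper} with $h'=h-\beta$ and by \eqref{r2}, the last display is at most a constant times
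\[
p\,N^{b-1}q\,d_*^{h-b}\sum_{i\ge0}r_i^{2+\beta-h}\lesssim p\,N^{b-1}q\,d_*^{2+b}\kappa^{-h}\asymp\frac pN\,(Nd_*)^{1+b}\kappa^{-h}.
\]
We conclude with $Nd_*\lesssim h$.
\end{proof}

Choose $t_{\max}$ uniformly among the finitely many points where $X=M_N$. Let $\mathcal B$ be the event that $X(0)\ge x$ and that $0$ and $t_{\max}$ lie in different arcs.

\begin{lemma}\label{bad}
There is $c>0$ such that $\PP[\mathcal B]\lesssim p\,e^{-2ch}$.
\end{lemma}

\begin{proof}
Let $\eta=1/(Nh)$, and note that $\eta/t_*\to0$. Bernstein's inequality states that $|P_N'|\le Ne^{M_N}$ on the circle. Hence
\begin{equation}\label{bern}
X(t)\ge M_N+\log(1-1/h)\ge M_N-2/h\qquad\text{for }|t-t_{\max}|\le\eta .
\end{equation}
On $\mathcal B$ we have $M_N\ge x$, and an eigenvalue lies on the shortest path from $0$ to $t_{\max}$. So one of three cases occurs.

(i) $|t_{\max}|>1.5\,t_*$. Then $t_*<2\pi/3$, and by \eqref{kappa} the interval in \eqref{bern} lies in $\{d(t)\ge\kappa d_*\}$. The integral in Lemma \ref{nearfar} is then $\gtrsim\eta$. By Markov's inequality, this case has probability $O(p\,h^{2+b}\kappa^{-h})$.

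(ii) An eigenvalue lies within $0.75\,t_*$ of $0$. Then $\mathcal A$ holds.

(iii) $|t_{\max}|\le1.5\,t_*$ and the following event $\mathcal C$ holds: $M_N\ge x$ and an eigenvalue lies within $0.75\,t_*$ of $t_{\max}$. By rotation invariance, $t_{\max}$ is uniform given $\mathcal C$, so this case has probability $O(t_*\PP[\mathcal C])$. On $\mathcal C$, for each $t$ in the interval of \eqref{bern}, the configuration rotated by $-t$ belongs to $\mathcal A$. Integrating in $t$ gives $2\eta\,\PP[\mathcal C]\le2\pi\,\PP[\mathcal A]$. As $t_*/\eta\lesssim h^2$, this case has probability $O(h^2\,\PP[\mathcal A])$.

By Lemma \ref{nearfar}, all three bounds are $O(p\,e^{-2ch})$ when $2c<\log\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The difference $T(y)-\PP[M_N\ge y]$ is the expected number of arcs, other than that of $t_{\max}$, which reach $y$. We count crossings as in \eqref{LT}, and then use the Cauchy--Schwarz inequality, \eqref{upper} and Lemma \ref{bad}:
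\[
\int_x^\infty\big(T(y)-\PP[M_N\ge y]\big)\,dy=\frac\pi2\,\EE[\,|S|;\mathcal B\,]\le\frac\pi2\,\EE[S^2;X(0)\ge x]^{1/2}\,\PP[\mathcal B]^{1/2}\lesssim p\sqrt{q/h}\;e^{-ch}.
\]
So there is $y\in[x,x+h^{-2}]$ such that
\[
T(y)-\PP[M_N\ge y]\lesssim p\sqrt{qh}\;he^{-ch}=o(T(x)).
\]
By Proposition \ref{rice},
\[
T(x)\ge\PP[M_N\ge x]\ge\PP[M_N\ge y]=T(x)(1+o(1)).
\]
Finally $qh\sim N(h+bN)\sim bN^2(1+2u)$, so $\sqrt{\pi qh/2}\sim\frac N2\sqrt{\pi\beta(1+2u)}$.
\end{proof}

\begin{thebibliography}{CMNN26}
\bibitem[AGS21]{AGS21} T. Assiotis, M. A. Gunes, A. Soor, Convergence and an explicit formula for the joint moments of the circular Jacobi $\beta$-ensemble characteristic polynomial, arXiv:2110.05406.
\bibitem[AW09]{AW09} J.-M. Aza\"is, M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
\bibitem[BHNY08]{BHNY08} P. Bourgade, C. Hughes, A. Nikeghbali, M. Yor, The characteristic polynomial of a random unitary matrix: a probabilistic approach, \emph{Duke Math. J.} 145 (2008).
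\bibitem[BNR09]{BNR09} P. Bourgade, A. Nikeghbali, A. Rouault, Circular Jacobi ensembles and deformed Verblunsky coefficients, \emph{Int. Math. Res. Not.} (2009).
\bibitem[BO25]{BO25} E. Bailey, S. Ortiz, On the interim statistics for compact group characteristic polynomials and their derivatives, arXiv:2510.00675.
\bibitem[CGS11]{CGS11} L. H. Y. Chen, L. Goldstein, Q.-M. Shao, \emph{Normal approximation by Stein's method}, Springer, 2011.
\bibitem[CMN18]{CMN18} R. Chhaibi, T. Madaule, J. Najnudel, On the maximum of the C$\beta$E field, \emph{Duke Math. J.} 167 (2018).
\bibitem[CMNN26]{CMNN26} R. Chhaibi, P.-L. M\'eliot, J. Najnudel, A. Nikeghbali, Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble, arXiv:2611.02205.
\bibitem[CS10]{CS10} M. Cule, R. Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, \emph{Electron. J. Stat.} 4 (2010).
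\bibitem[Dan54]{Dan54} H. E. Daniels, Saddlepoint approximations in statistics, \emph{Ann. Math. Statist.} 25 (1954).
\bibitem[DHR19]{DHR19} M. Dal Borgo, E. Hovhannisyan, A. Rouault, Mod-Gaussian convergence for random determinants, \emph{Ann. Henri Poincar\'e} 20 (2019).
\bibitem[FGH07]{FGH07} D. W. Farmer, S. M. Gonek, C. P. Hughes, The maximum size of $L$-functions, \emph{J. Reine Angew. Math.} 609 (2007).
\bibitem[FMN16]{FMN16} V. F\'eray, P.-L. M\'eliot, A. Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016.
\bibitem[HKO01]{HKO01} C. P. Hughes, J. P. Keating, N. O'Connell, On the characteristic polynomial of a random unitary matrix, \emph{Comm. Math. Phys.} 220 (2001).
\bibitem[JP87]{JP87} N. C. Jain, W. E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks, \emph{Ann. Probab.} 15 (1987).
\bibitem[KS00]{KS00} J. P. Keating, N. C. Snaith, Random matrix theory and $\zeta(1/2+it)$, \emph{Comm. Math. Phys.} 214 (2000).
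\bibitem[LLW19]{LLW19} G. Lambert, M. Ledoux, C. Webb, Quantitative normal approximation of linear statistics of $\beta$-ensembles, \emph{Ann. Probab.} 47 (2019).
\bibitem[MN22]{MN22} P.-L. M\'eliot, A. Nikeghbali, On the precise deviations of the characteristic polynomial of a random matrix, arXiv:2202.08336.
\bibitem[Pr\'e73]{Pre73} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem[PZ25]{PZ25} E. Paquette, O. Zeitouni, The extremal landscape for the C$\beta$E ensemble, \emph{Forum Math. Sigma} 13 (2025).
\end{thebibliography}

\end{document}
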